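# Shift-Share Estimation When All Shares and Some Shifts Are Invalid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shift-share instruments are justified either by valid shares or by randomly assigned shifts. This paper studies the case in which both arguments fail: every share may affect the outcome directly, and an unknown set of at most $k$ shifts may be arbitrarily endogenous. For every share matrix and every $k$, I determine the smallest attainable worst-case estimation error up to a universal constant. It is $\min\{1,N_k^{-1/2}\}$, where the effective number of shifts $N_k$ comes from a convex program in the shares and the sizes of the shifts. Uniformly consistent estimation is therefore possible if and only if $N_k\to\infty$. A confidence set with finite-sample coverage attains the same rate. Reweighting the instrument is in general not enough to attain it. With several endogenous regressors, the exclusion restriction does not become stricter.

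## 1 Introduction

A shift-share instrument combines shifts to classes, such as industries or origin countries, with the local shares of those classes. It is a standard tool in research on trade, migration and local labor markets. Two arguments support it. Goldsmith-Pinkham, Sorkin and Swift (2020) require all shares to be valid instruments. Adão, Kolesár and Morales (2019) and Borusyak, Hull and Jaravel (2022) leave the shares unrestricted and require the shifts to be as good as random.

Either argument involves a claim about each of many classes. Apfel (2019) relaxes the first by selecting shares under a majority or plurality condition. He also points out the limit of that approach: shares are defended on similar grounds, so they may all fail together. Turning to the shifts does not fully resolve the problem, because some of them are usually suspect as well. Autor, Dorn and Hanson (2013), for instance, worry that import growth in computers, construction materials and apparel is endogenous. What can be learned when no share can be trusted and some shifts, of unknown identity, cannot be trusted either?

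My main contribution is to answer this question for every share matrix. Let $W$ be the $n\times J$ matrix of shares, with each column multiplied by the absolute size of its shift. Let $\|\cdot\|_*$ denote the sum of singular values. If at most $k$ shifts are invalid, the design is summarized by

$$
N_k=\frac1n\,\min_{p_j\ge0,\ \sum_jp_j\le k^2}\ \big\|W\operatorname{diag}(1+p_j)^{-1/2}\big\|_*^2 .
$$

With variables on a unit scale, no estimator has worst-case error of smaller order than $\min\{1,N_k^{-1/2}\}$, and I give an estimator and a confidence set that attain this order. The constants do not depend on $n$, $J$, $k$ or $W$. Shares may be collinear or concentrated, classes may outnumber locations, and errors may be dependent in any way.

The usual diagnostics, Rotemberg weights and the Herfindahl index of class sizes, describe one particular estimator. The number $N_k$ describes what any method can extract from the design, and it can be computed without outcome data.

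Section 2 states the assumptions and Section 3 the procedure and the main result. Sections 4 and 5 give two examples. The first contains designs in which the new estimator is consistent although every reweighted shift-share IV estimator is inconsistent. The second shows that a fixed majority of valid shifts never suffices. The Appendix contains the proofs and treats multiple regressors, restricted errors, weak instruments and heterogeneous effects.

Three lines of earlier work are relevant. The first concerns selection among invalid instruments (Kang et al., 2016; Windmeijer et al., 2019; Apfel, 2019), including the case of multiple regressors (Liang, Sanderson and Windmeijer, 2022; Mei, Fan and Guo, 2026). Applied to shares, these methods need a group of exactly valid shares, which need not exist here.

The second concerns designs with random shifts, and contains the closest papers. Borusyak, Hull and Munro (2026) minimize the worst-case approximate variance of recentered IV estimators in experiments. When $k=0$ my instrument is a whitened instrument of that kind, and I claim no novelty for it. Gao and Xu (2026) remove leading singular directions of the share matrix. They give sufficient conditions for asymptotic inference when the endogenous part of the shifts is aligned with those directions. Their assumption and mine are not nested. Sheng and Torgovitsky (2026) study sensitivity to the assumed distribution of shifts, and Kandiros, Harshaw and Sävje (2026) prove design-based minimax bounds for network experiments. To my knowledge, no earlier result gives the optimal rate, or a necessary and sufficient condition for consistency, with an unknown set of endogenous shifts.

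The third concerns randomization inference. My test uses the null-imposed residuals of Anderson and Rubin (1949) and the sign symmetry used by Alvarez, Ferman and Oliveira (2022) and Borusyak and Hull (2023). It clips scores as in Huber (1964) and Rosenbaum (2007). Allowing a limited number of arbitrarily biased assignments appears in the analysis of matched studies (Wu, 2024). There each assignment affects only its own matched set. Here every shift can affect every location, which is the main difficulty in both the upper and the lower bound.

## 2 Shift-share instruments with invalid shares and shifts

### 2.1 Model and instrument

There are $n$ locations and $J$ classes. The outcome and the treatment satisfy

$$
y=\beta x+\varepsilon,\qquad y,x,\varepsilon\in\mathbb R^n. \tag{1}
$$

The usual instrument is $Zg$, where $Z$ is the $n\times J$ share matrix and $g$ is the vector of centered shifts. In Apfel (2019) the error is $\varepsilon=Z\alpha+u$, and share $j$ is valid if $\alpha_j=0$. I leave $\varepsilon$ unrestricted, so every share may be invalid.

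Let $\eta_j\in\{-1,1\}$ be the sign of $g_j$, chosen by a coin flip if $g_j=0$. Then

$$
Zg=W\eta,\qquad W=Z\operatorname{diag}(|g_j|).
$$

I assume $W\ne0$. Columns of $W$, $A$, $B$ and $Q$ are written $w_j$, $a_j$, $b_j$ and $q_j$. The Euclidean, Frobenius and operator norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{op}$. The letters $c$ and $C$ denote positive universal constants, which may change between occurrences.

### 2.2 Relaxed exclusion restriction

**Assumption 1 (At most $k$ invalid shifts).** There is an unknown, possibly random set $\mathcal I$ of at most $k$ classes, with complement $\mathcal V$, such that given $(W,\varepsilon,\mathcal I,\eta_{\mathcal I})$ the signs $\eta_j$, $j\in\mathcal V$, are independent and uniform on $\{-1,1\}$.

The shifts in $\mathcal I$ may depend in any way on the errors, on the shares and on each other. For $k=0$ the assumption holds if the shifts are conditionally independent and symmetric about zero.

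Coverage will require only Assumption 1. Statements about precision also need a first stage.

**Assumption 2 (First stage).** $x=\gamma W\eta+v$, and Assumption 1 continues to hold when $v$ is added to the conditioning variables.

Unless stated otherwise, I condition on $(W,\varepsilon,v,\mathcal I,\eta_{\mathcal I})$, so that only the valid signs are random. Fixed covariates are accommodated by residualizing $y$, $x$ and the columns of $W$.

The center of the shifts need not be known if classes can be paired so that, in each valid pair $(j,j')$, the two shifts are equally likely to be assigned either way, independently across pairs. Each pair then counts as one class, with sign $\operatorname{sign}(g_j-g_{j'})$ and column $(z_j-z_{j'})|g_j-g_{j'}|/2$. The remaining part of $Zg$ is fixed and is absorbed by $v$.

## 3 Optimal estimation and inference

### 3.1 The effective number of shifts

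Let $\mathcal P_k=\{p\in[0,\infty)^J:\sum_jp_j\le k^2\}$. Let $D_p$ be diagonal with entries $d_j=(1+p_j)^{-1/2}$.

**Definition 1 (Effective number of shifts).** For an $n\times J$ matrix $B$, put

$$
\nu_k(B)=\min_{p\in\mathcal P_k}\|BD_p\|_* .
$$

The effective number of shifts is $N_k=\nu_k(W)^2/n$.

The minimization is convex (Appendix A.1). An equivalent expression explains its meaning:

$$
N_k=\min_{p\in\mathcal P_k}\ \min_{\operatorname{tr}\Omega\le n}\ \sum_j\frac{w_j'\Omega^{-1}w_j}{1+p_j}, \tag{2}
$$

where $\Omega$ is positive definite on the column space of $W$. The term $w_j'\Omega^{-1}w_j$ is the information supplied by shift $j$ under Gaussian errors with covariance $\Omega$. Invalid shares allow the least favorable $\Omega$. Invalid shifts act like a budget of $k^2$ that is spent on discounting individual classes.

### 3.2 Two-step procedure

Let $k\ge1$. If $k=0$, the procedure can be run with $k=1$ at the cost of a constant, because $N_1\le N_0\le2N_1$.

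1. **Construct the weights.** Find the minimizer $p$ in Definition 1 for $B=W$. With $D=D_p$ and $R=(WD^2W')^{1/2}$, set
$$
A=R^+WD^2,
$$
where $R^+$ is the Moore–Penrose inverse.

2. **Test each value $b$.** Let $e_b=y-bx$ and $\psi_\tau(u)=\max\{-\tau,\min\{u,\tau\}\}$. Define
$$
T_\tau(e)=\sum_{j=1}^J\eta_j\psi_\tau(a_j'e),\qquad U(e)=\sup_{\tau>0}\{T_\tau(e)-k\tau\}.
$$
For a level $\delta\in(0,1)$ and $t=\sqrt{2\log(2/\delta)}$, report
$$
\widehat{\mathcal C}=\big\{b:\ \max\{U(e_b),U(-e_b)\}\le t\,\|A'e_b\|\big\}.
$$

The function $T_\tau$ is piecewise linear in $\tau$, so the supremum is found by sorting. It also has a voting interpretation:

$$
T_\tau(e)-k\tau=\int_0^\tau\Big(\sum_{j:\,|a_j'e|>u}\operatorname{sign}(\eta_ja_j'e)-k\Big)\,du .
$$

At each threshold the classes vote on the sign of $\beta-b$, and $k$ votes are discounted. The procedure never has to decide which shifts are invalid.

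**Proposition 1 (Coverage).** Under Assumption 1, $P(\beta\in\widehat{\mathcal C})\ge1-\delta$.

**Proposition 2 (Power).** Let Assumptions 1 and 2 hold with $\gamma\neq0$. Put $\sigma_\varepsilon^2=\|\varepsilon\|^2/n$ and $\sigma_x^2=(E\|x\|^2+\gamma^2\|W\|_F^2)/n$. For every $b\ne\beta$,

$$
P(b\in\widehat{\mathcal C})\le\frac{Ct^2}{\gamma^2N_k}\left(\frac{\sigma_\varepsilon^2}{(\beta-b)^2}+\sigma_x^2\right).
$$

The confidence set uses no knowledge of $\gamma$, $\sigma_\varepsilon$ or $\sigma_x$.

### 3.3 Main result

The next statement shows that a signal with small $\nu_k$ can be concealed by invalid shares and $k$ invalid shifts.

**Proposition 3 (Indistinguishable effects).** Let $k\ge0$, $\sigma>0$ and $0<\rho<1$. Suppose that

$$
\max\{\nu_k(B),\|B\|_F\}\le\rho^{3/2}\sigma\sqrt n/48 .
$$

For each $\lambda\in[-1,1]$ there is a law $P_\lambda$ of $(\varepsilon,\mathcal I,\eta)$ that satisfies Assumption 1, with $\varepsilon$ in the column space of $B$ and $\|\varepsilon\|\le\sigma\sqrt n$. The laws of $(\lambda B\eta+\varepsilon,\eta)$ under $P_\lambda$ are within total variation distance $\rho$ of one another.

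When $B$ is a multiple of $W$, these errors have the form $Z\alpha$. Direct effects of the shares thus already produce the hardest case.

To compare all estimators, fix the scale. Suppose that

$$
\|W\eta\|^2\le n\quad\text{for all }\eta\in\{-1,1\}^J. \tag{3}
$$

This holds if shares are nonnegative, sum to at most one in each location, and $|g_j|\le1$. Averaging over $\eta$ gives $\|W\|_F^2\le n$. Let $\mathcal M_k$ contain all models that satisfy (1) and Assumptions 1 and 2 with

$$
|\beta|\le1,\qquad \tfrac12\le\gamma\le1,\qquad \|\varepsilon\|^2\le n,\qquad\|v\|^2\le n .
$$

An estimator may be any function of $(y,x,W,\eta)$. Mine locates the sign change of $T_\tau$, using rearrangement as in Chernozhukov, Fernández-Val and Galichon (2010):

$$
\hat\beta=-1+\operatorname{Leb}\{b\in[-1,1]:T_\tau(e_b)>0\},\qquad \tau=18\sqrt n/k. \tag{4}
$$

Here $\operatorname{Leb}$ is Lebesgue measure, which I also call length.

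**Theorem 1.** Let $r_k=\min\{1,N_k^{-1/2}\}$. The following hold for all $n$, $J$, $k\ge0$ and all $W$ satisfying (3).

(a) The minimax risk satisfies
$$
c\,r_k\ \le\ \inf_{\tilde\beta}\ \sup_{\mathcal M_k}E|\tilde\beta-\beta|\ \le\ \sup_{\mathcal M_k}E|\hat\beta-\beta|\ \le\ C\,r_k .
$$

(b) Let $\delta\le1/4$. Every confidence set with coverage $1-\delta$ on $\mathcal M_k$ has worst-case expected length at least $c\,r_k$. The set $\widehat{\mathcal C}\cap[-1,1]$ has this coverage and expected length at most $Ct\,r_k$.

(c) Along any sequence of designs and bounds $k$, a uniformly consistent estimator exists if and only if $N_k\to\infty$.

## 4 Example 1: Specialized locations

### 4.1 Setting

Suppose that each location is exposed to a single class and that $|g_j|=1$. Class $j$ covers a fraction $\bar z_j$ of the locations. The columns of $W$ are orthogonal, so

$$
\sqrt{N_k}=\min_{p\in\mathcal P_k}\sum_j\sqrt{\bar z_j/(1+p_j)} .
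$$

Let class sizes follow a power law, $\bar z_j\asymp j^{-a}/\sum_ii^{-a}$, with fixed $0\le a<2$. Here $\asymp$ means equality up to constants that do not depend on $J$ or $k$. Then $\sum_j\sqrt{\bar z_j}\asymp J\min_j\sqrt{\bar z_j}$. The choice $p_j=k^2/J$ is feasible, and for every feasible $p$ at least half of the entries are at most $2k^2/J$. Hence $N_k\asymp N_0/(1+k^2/J)$.

### 4.2 Results

Call an estimator *linear* if it equals $\eta'A'y/\eta'A'x$ for some nonzero matrix $A$ that depends only on the shares and the sizes of the shifts. The usual shift-share IV estimator is linear. So are versions that drop prespecified classes, whiten the instrument or remove its leading singular directions. A zero denominator counts as an infinite error.

**Proposition 4 (Reweighting is not enough).** Let $W$ be any matrix satisfying (3), and let $1\le k\le J$. For every linear estimator there is a model in $\mathcal M_k$ in which, with probability at least $1/16$, its absolute error is at least

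$$
\frac1{256}\min\Big\{1,\frac{\sqrt{kn}}{\sum_j\|w_j\|}\Big\}.
$$

In this example the bound is of order $\min\{1,\sqrt{k/N_0}\}$. The usual estimator can fail even for $k=0$: with $x=W\eta$ and $\varepsilon=w_1/\sqrt{\bar z_1}$, its error is $\pm\sqrt{\bar z_1}$. The table collects the orders of the worst-case errors, each to be capped at one.

| Class sizes | Usual estimator, lower bound | Any linear estimator, lower bound ($k\ge1$) | Optimal rate |
|---|---|---|---|
| $a=0$ | $J^{-1/2}$ | $\sqrt{k/J}$ | $J^{-1/2}+k/J$ |
| $a=1$ | $(\log J)^{-1/2}$ | $\sqrt{k\log J/J}$ | $\sqrt{\log J}\,(J^{-1/2}+k/J)$ |
| $1<a<2$ | $1$ | $\sqrt k\,J^{a/2-1}$ | $J^{a/2-1}+kJ^{(a-3)/2}$ |

Take $a=3/2$. The Herfindahl index of class sizes does not vanish, and the usual estimator is inconsistent. Once $k\ge\sqrt J$, no linear estimator is uniformly consistent. The estimator (4) is consistent whenever $k=o(J^{3/4})$, and no method tolerates more.

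## 5 Example 2: Overlapping shares

### 5.1 Setting

Now let locations be exposed to many classes. Put

$$
H=\frac{\|W\|_F^2}{n},\qquad \omega_j=\frac{[(W'W)^{1/2}]_{jj}}{\|W\|_*}.
$$

With shifts of unit size, $H$ is the average Herfindahl index of shares within a location. The $\omega_j$ are nonnegative and sum to one.

**Corollary 1.** For every $W$,

$$
\frac{N_0}{1+k^2\max_j\omega_j}\le N_k\le\frac{N_0}{1+k^2/J},\qquad N_0\le H\min\{n,J\}.
$$

### 5.2 Results

Under (3), $H\le1$, so $r_k\ge\min\{1,k/J\}$ in every design. The majority condition for shares therefore has no counterpart for individual shifts. If shares are unrestricted, any fixed positive fraction of invalid shifts rules out uniform consistency.

A vanishing fraction need not suffice either. Let $n=J$ and $|g_j|=1$. Suppose that each location has a share $\theta$ in its own class and spreads the rest evenly, so that $W=\theta I+(1-\theta)\mathbf 1\mathbf 1'/J$. All $\omega_j$ equal $1/J$, and Corollary 1 gives

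$$
N_k=\frac{(1+\theta(J-1))^2}{J+k^2}.
$$

Consistent estimation is possible exactly when $\theta/(J^{-1/2}+k/J)\to\infty$. Local specialization must dominate both the sampling noise and the fraction of invalid shifts.

## 6 Conclusion

A shift-share design can remain informative when every share and some of the shifts are invalid. One computable number, $N_k$, determines how informative it is. A researcher can report $N_k$ and $\widehat{\mathcal C}$ for several values of $k$ and so show how many endogenous shifts a finding can withstand.

The analysis has two kinds of limitations. First, it needs a bound $k$ and a symmetry condition on the valid shifts, which is stronger than mean independence. Second, optimality concerns constant effects and the order of the worst-case error. The constants are not optimized, and I have not studied numerical performance. For heterogeneous effects, Appendix A.9 gives an upper bound only.

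## References

Adão, R., M. Kolesár and E. Morales (2019). Shift-share designs: Theory and inference. *Quarterly Journal of Economics* 134.

Alvarez, L., B. Ferman and R. Oliveira (2022). Randomization inference tests for shift-share designs. arXiv:2206.00999.

Anderson, T. W. and H. Rubin (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. *Annals of Mathematical Statistics* 20.

Apfel, N. (2019). Relaxing the exclusion restriction in shift-share instrumental variable estimation. arXiv:1907.00222.

Autor, D., D. Dorn and G. Hanson (2013). The China syndrome: Local labor market effects of import competition in the United States. *American Economic Review* 103.

Borusyak, K. and P. Hull (2023). Nonrandom exposure to exogenous shocks. *Econometrica* 91.

Borusyak, K., P. Hull and X. Jaravel (2022). Quasi-experimental shift-share research designs. *Review of Economic Studies* 89.

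Borusyak, K., P. Hull and E. Munro (2026). Robust signal maximization in spillover experiments. arXiv:2607.18601.

Brascamp, H. J. and E. H. Lieb (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. *Journal of Functional Analysis* 22.

Chernozhukov, V., I. Fernández-Val and A. Galichon (2010). Quantile and probability curves without crossing. *Econometrica* 78.

Gao, M. and M. Xu (2026). Spectrally residualized shift-share instruments. arXiv:2612.36073.

Goldsmith-Pinkham, P., I. Sorkin and H. Swift (2020). Bartik instruments: What, when, why, and how. *American Economic Review* 110.

Huber, P. J. (1964). Robust estimation of a location parameter. *Annals of Mathematical Statistics* 35.

Kandiros, V., C. Harshaw and F. Sävje (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

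Kang, H., A. Zhang, T. T. Cai and D. S. Small (2016). Instrumental variables estimation with some invalid instruments and its application to Mendelian randomization. *Journal of the American Statistical Association* 111.

Liang, X., E. Sanderson and F. Windmeijer (2022). Selecting valid instrumental variables in linear models with multiple exposure variables: Adaptive Lasso and the median-of-medians estimator. arXiv:2208.05278.

Mei, Z., Q. Fan and Z. Guo (2026). Identification and robust inference for multiple treatments with possibly invalid instruments. arXiv:2607.21481.

Rosenbaum, P. R. (2007). Sensitivity analysis for m-estimates, tests, and confidence intervals in matched observational studies. *Biometrics* 63.

Sheng, P. and A. Torgovitsky (2026). What's the magic formula instrument? arXiv:2606.21569.

Windmeijer, F., H. Farbmacher, N. Davies and G. Davey Smith (2019). On the use of the Lasso for instrumental variables estimation with some invalid instruments. *Journal of the American Statistical Association* 114.

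Wu, D. (2024). *Robust sensitivity analysis for quantiles of hidden biases and treatment effects in matched observational studies.* Dissertation, University of Illinois at Urbana-Champaign.

## A Methodological appendix

### A.1 Properties of the weights

The procedure in Section 3.2 uses the following lemma with $G=W$ and $\bar p=0$. The general form is needed for multiple regressors.

**Lemma 1.** Let $G\ne0$ be an $n\times J$ matrix with columns $G_j$, and let $\bar p\ge0$. Let $p$ minimize $\|GD_p\|_*$ over $\bar p+\mathcal P_k$. Put

$$
D=D_p,\quad R=(GD^2G')^{1/2},\quad Q=R^+GD,\quad A=QD,\quad \nu=\|GD\|_*,\quad m_j=a_j'G_j .
$$

Then $\|Q\|_{op}\le1$ and

$$
m_j\ge0,\qquad\sum_jm_j=\nu,\qquad k^2m_jd_j^2\le\nu\quad\text{for all }j. \tag{5}
$$

**Proof.** The matrix $QQ'=R^+R^2R^+$ is a projection. Also $m_j=d_j^2G_j'R^+G_j\ge0$, and $\sum_jm_j=\operatorname{tr}(R^+R^2)=\operatorname{tr}R=\nu$.

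For every $p\ge0$, the matrix $\sum_jG_jG_j'/(1+p_j)$ is positive definite on the column space of $G$. The trace of its square root is therefore smooth in $p$, with $j$th partial derivative

$$
-\tfrac12d_j^4G_j'R^+G_j=-\tfrac12m_jd_j^2 .
$$

Consider the feasible point obtained by adding $k^2$ to the $j$th entry of $\bar p$. At the minimizer, the derivative toward this point is nonnegative. Since $p_id_i^2\le1$, this gives

$$
k^2m_jd_j^2\le\sum_i(p_i-\bar p_i)d_i^2m_i\le\nu. \qquad\blacksquare
$$

To obtain (2), work on the column space of $W$, with $R=(WD_p^2W')^{1/2}$. The Cauchy–Schwarz inequality gives $(\operatorname{tr}R)^2\le\operatorname{tr}\Omega\cdot\operatorname{tr}(R^2\Omega^{-1})$, with equality when $\Omega$ is proportional to $R$. This proves (2) and also

$$
\|WD_p\|_*=\min_{\Omega\succ0}\frac12\Big\{\operatorname{tr}\Omega+\sum_j\frac{w_j'\Omega^{-1}w_j}{1+p_j}\Big\}.
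$$

For $w_j\ne0$, the function $1/(w_j'\Omega^{-1}w_j)=\min\{u'\Omega u:u'w_j=1\}$ is positive and concave in $\Omega$. Each nonzero summand is thus jointly log-convex, and hence convex, in $(\Omega,p)$. Minimizing over $\Omega$ leaves a convex function of $p$.

### A.2 Proof of Proposition 1

At $b=\beta$ the scores $c_j=a_j'\varepsilon$ are fixed. The classes in $\mathcal I$ contribute at most $k\tau$ to $T_\tau(\varepsilon)$.

Order the classes in $\mathcal V$ by increasing $|c_j|$, and let $S_0=0,S_1,S_2,\dots$ be the partial sums of $\eta_jc_j$ in this order. We have $\psi_\tau(c_j)=c_j\min\{1,\tau/|c_j|\}$, reading the multiplier as one if $c_j=0$. These multipliers lie in $[0,1]$ and are nonincreasing along the order. Summation by parts gives

$$
\sum_{j\in\mathcal V}\eta_j\psi_\tau(c_j)\le\max_iS_i\qquad\text{for all }\tau>0 .
$$

Thus $U(\varepsilon)\le\max_iS_i$. By Hoeffding's maximal inequality,

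$$
P\big(\max_iS_i>t\|A'\varepsilon\|\big)\le e^{-t^2/2}=\delta/2 .
$$

The same argument applies to $-\varepsilon$. It holds for any fixed matrix $A$. $\blacksquare$

### A.3 Behavior under alternatives

Away from the true value, every score depends on all the signs. The next lemma controls this dependence, and uses (5) to show that clipping removes little signal.

**Lemma 2.** Let $k\ge1$, $D=D_p$ for some $p\ge0$, and $A=QD$. Let the numbers $m_j$ and $\nu>0$ satisfy (5). Let $e=\zeta+B\eta$, where $\zeta$, $B$ and $\eta_{\mathcal I}$ are fixed, $|\mathcal I|\le k$, and the other signs are independent and uniform. Suppose that

$$
a_j'b_j\ge\lambda m_j-\kappa_j\quad\text{for all }j,\qquad\text{with }\lambda>0,\ \kappa_j\ge0 .
$$

Write $\Lambda=\lambda\nu$ and $S=\|Q'e\|+2\|Q'B\|_F$.

(i) For every fixed $\tau>0$ there is a random variable $M$ with $EM^2\le2E\|Q'e\|^2$ such that
$$
T_\tau(e)\ge\Lambda\Big(1-\frac{S^2}{k^2\tau^2}\Big)-\sum_j\kappa_j-k\tau+M .
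$$

(ii) If $\sum_j\kappa_j\le\Lambda/8$ and $t\ge1$, then
$$
P\big(U(e)\le t\|A'e\|\big)\le Ct^2\,\frac{E\|Q'e\|^2+\|Q'B\|_F^2}{\Lambda^2}.
$$

**Proof.** Put $c_j=a_j'e$, $s_j=a_j'b_j$ and $\bar c_j=c_j-s_j\eta_j$. For $j\in\mathcal V$, define

$$
f_j=\tfrac12\{\psi_\tau(\bar c_j+s_j)+\psi_\tau(\bar c_j-s_j)\},\qquad
\Delta_j=\tfrac12\{\psi_\tau(\bar c_j+s_j)-\psi_\tau(\bar c_j-s_j)\}.
$$

Neither depends on $\eta_j$, and $\eta_j\psi_\tau(c_j)=\eta_jf_j+\Delta_j$. Let $M=\sum_{j\in\mathcal V}\eta_jf_j$.

*Variance.* Let $\partial_if$ be half the difference between the values of $f$ at $\eta_i=1$ and $\eta_i=-1$. For distinct $i,j\in\mathcal V$, expanding $f_j$ in $\eta_i$ and $f_i$ in $\eta_j$ gives the standard identity

$$
E[\eta_i\eta_jf_if_j]=E[\partial_if_j\,\partial_jf_i].
$$

Since $\psi_\tau$ is 1-Lipschitz, $|\partial_if_j|\le|a_j'b_i|$. Jensen's inequality gives $Ef_j^2\le Ec_j^2$. Moreover, $\|A'B_{\mathcal V}\|_F^2$ is the total variance of $A'e$. Therefore

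$$
EM^2\le E\|A'e\|^2+\|A'B_{\mathcal V}\|_F^2\le2E\|A'e\|^2\le2E\|Q'e\|^2 .
$$

*Signal.* Let $F=\{j:|c_j|+2|s_j|>\tau\}$. There are four cases.

- For $j\in\mathcal V\setminus F$, neither argument in $\Delta_j$ is clipped, so $\Delta_j=s_j$.
- For $j\in\mathcal V\cap F$, $\Delta_j$ lies between $0$ and $s_j$, so $\Delta_j\ge-\kappa_j$.
- For $j\in\mathcal I\setminus F$, $\eta_j\psi_\tau(c_j)\ge-|c_j|\ge s_j-\tau$.
- For $j\in\mathcal I\cap F$, $\eta_j\psi_\tau(c_j)\ge-\tau$.

Adding these bounds yields

$$
T_\tau(e)\ge\lambda\sum_{j\notin F}m_j-\sum_j\kappa_j-k\tau+M .
$$

Since $c_j=d_jq_j'e$ and $s_j=d_jq_j'b_j$, property (5) gives

$$
\sum_{j\in F}m_j\le\frac1{\tau^2}\sum_jm_jd_j^2\big(|q_j'e|+2|q_j'b_j|\big)^2\le\frac{\nu S^2}{k^2\tau^2}.
$$

This proves (i).

For (ii), choose $k\tau=\Lambda/8$. If $S\le\Lambda/32$, part (i) gives

$$
U(e)\ge\Lambda\big(1-\tfrac1{16}-\tfrac18-\tfrac14\big)+M>\Lambda/2+M .
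$$

Hence $U(e)\le t\|A'e\|$ requires $S>\Lambda/32$, or $|M|>\Lambda/4$, or $t\|Q'e\|>\Lambda/4$. Apply Markov's inequality to the square of each of these three variables. $\blacksquare$

**Proof of Proposition 2.** With $h=\beta-b$, we have $e_b=(\varepsilon+hv)+h\gamma W\eta$. Apply Lemma 2(ii) to $e=\operatorname{sign}(h\gamma)e_b$, with $B=|h\gamma|W$, $\lambda=|h\gamma|$ and $\kappa_j=0$. Then $\Lambda^2=h^2\gamma^2nN_k$. Since $\|Q\|_{op}\le1$, the numerator in that lemma is at most $2n(\sigma_\varepsilon^2+h^2\sigma_x^2)$. $\blacksquare$

### A.4 Construction of indistinguishable models

Invalid shifts must conceal an effect while all other signs remain exactly independent and uniform given the errors. I start from a law under which the effect is concealed completely and the signs are conditionally independent but biased. It is built by the Gaussian linearization known as the Hubbard–Stratonovich transformation. I then reproduce the biases, up to a small error, by making a few shifts invalid.

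I use the following consequence of Brascamp and Lieb (1976, Theorem 4.1). If a density on a Euclidean space is proportional to $e^{-V}$, with $V$ twice continuously differentiable and $\nabla^2V\succeq\Sigma^{-1}\succ0$, then its covariance matrix is at most $\Sigma$.

**Lemma 3.** Let $\Omega$ be positive definite on a subspace that contains the columns of $B$, and suppose $BB'\preceq\Omega/2$. Let $p\in\mathcal P_k$, and put

$$
\iota_j^2=b_j'\Omega^{-1}b_j,\qquad K^2=\sum_j\frac{\iota_j^2}{1+p_j}.
$$

There are random $(\mathcal I,\eta)$ and vectors $\varepsilon_\lambda$ in that subspace, $\lambda\in[-1,1]$, such that each $(\varepsilon_\lambda,\mathcal I,\eta)$ satisfies Assumption 1 and $E\varepsilon_\lambda\varepsilon_\lambda'\preceq2\Omega$. The laws of $(\lambda B\eta+\varepsilon_\lambda,\eta)$ are all within total variation distance $3K$ of one fixed law.

**Proof.** *Step 1: complete concealment.* Let $P^*$ be the law of $(u,\eta)$ with density proportional to

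$$
\exp\big(-\tfrac12u'\Omega^{-1}u-u'\Omega^{-1}B\eta\big)
=\exp\big(-\tfrac12(u+B\eta)'\Omega^{-1}(u+B\eta)\big)\exp\big(\tfrac12\eta'B'\Omega^{-1}B\eta\big).
$$

The second form shows that $u+B\eta$ is $N(0,\Omega)$ and independent of $\eta$. Take an independent $\xi\sim N(0,\Omega)$ and set

$$
\varepsilon_\lambda=\lambda u+\sqrt{1-\lambda^2}\,\xi .
$$

Under $P^*$, the vector $\lambda B\eta+\varepsilon_\lambda$ is again $N(0,\Omega)$ and independent of $\eta$. Its joint law with $\eta$ does not depend on $\lambda$.

*Step 2: size of the errors.* Put $\theta_j=b_j'\Omega^{-1}u$. By the first form of the density, the signs are independent given $u$, with means $-\tanh\theta_j$. The marginal density of $u$ is symmetric and proportional to $e^{-V}$, where

$$
V(u)=\tfrac12u'\Omega^{-1}u-\sum_j\log\cosh\theta_j,\qquad
\nabla^2V\succeq\Omega^{-1}-\Omega^{-1}BB'\Omega^{-1}\succeq\tfrac12\Omega^{-1}.
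$$

The Brascamp–Lieb inequality gives $Euu'\preceq2\Omega$. Hence $E\varepsilon_\lambda\varepsilon_\lambda'\preceq2\Omega$ and $E\theta_j^2\le2\iota_j^2$.

*Step 3: a model with few invalid shifts.* Keep the law of $(u,\xi)$, and draw independent uniform signs $\eta^\circ$, independently of everything else. Given $u$, flag each class with $p_j\ge1$ independently with probability $|\tanh\theta_j|$. Let $\mathcal I$ be the flagged set if it has at most $k$ elements, and the empty set otherwise. Put

$$
\eta_j=-\operatorname{sign}\theta_j\quad(j\in\mathcal I),\qquad \eta_j=\eta_j^\circ\quad(j\notin\mathcal I).
$$

Since $\eta^\circ$ is independent of $(u,\xi,\mathcal I,\eta_{\mathcal I})$, Assumption 1 holds for every $\varepsilon_\lambda$.

*Step 4: distance from $P^*$.* By the Cauchy–Schwarz inequality, the expected number of flags is at most

$$
\sqrt2\sum_{p_j\ge1}\iota_j\le\sqrt2\,K\Big(\sum_{p_j\ge1}(1+p_j)\Big)^{1/2}\le2kK .
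$$

More than $k$ flags therefore occur with probability at most $2K$. If $k=0$, there are no flags.

Consider the same construction without the cap on the number of flags. Given $u$, the signs are then independent. Those with $p_j\ge1$ have mean $-\tanh\theta_j$, as under $P^*$, and the others are uniform. The Kullback–Leibler divergence of this law from $P^*$ is

$$
\sum_{p_j<1}E\log\cosh\theta_j\le\sum_{p_j<1}\iota_j^2\le2K^2 .
$$

By Pinsker's inequality its total variation distance from $P^*$ is at most $K$. Restoring the cap adds at most $2K$. Step 1 now gives the claim. $\blacksquare$

**Proof of Proposition 3.** The case $B=0$ is trivial. Otherwise let $p$ attain $\nu_k(B)$, and put $R=(BD_p^2B')^{1/2}$. On the column space of $B$, take

$$
\Omega=\frac{\rho\sigma^2n}{16}\Big(\frac R{\operatorname{tr}R}+\frac{BB'}{\|B\|_F^2}\Big).
$$

The bound on $\|B\|_F$ gives $\Omega\succeq144\rho^{-2}BB'\succeq2BB'$. The bound on $\nu_k(B)=\operatorname{tr}R$ gives

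$$
K^2=\operatorname{tr}(\Omega^{-1}R^2)\le\frac{16\,\nu_k(B)^2}{\rho\sigma^2n}\le\frac{\rho^2}{144}.
$$

Apply Lemma 3. Since $E\|\varepsilon_\lambda\|^2\le2\operatorname{tr}\Omega=\rho\sigma^2n/4$, the event $\|\varepsilon_\lambda\|>\sigma\sqrt n$ has probability at most $\rho/4$. Replace $\varepsilon_\lambda$ by zero on this event, which preserves Assumption 1. Each resulting law is within $3K+\rho/4\le\rho/2$ of the same fixed law. $\blacksquare$

### A.5 Proof of Theorem 1

*Lower bounds.* Let $h=r_k/136$. Proposition 3 applies to $B=hW$ with $\sigma=1$ and $\rho=1/2$. Take $\gamma=1$, $v=0$ and $\beta=\lambda h$. Conditioning on $(\varepsilon,\mathcal I,\eta_{\mathcal I})$ shows that $P_\lambda$ is a mixture of models in $\mathcal M_k$ with this value of $\beta$. Since $x=W\eta$, the laws of the full data are within distance $1/2$ of one another.

Every estimator satisfies $|\tilde\beta-h|+|\tilde\beta+h|\ge2h$. Its risks under $P_1$ and $P_{-1}$ thus sum to at least $h$, so its worst-case risk is at least $h/2$.

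A confidence set with coverage $1-\delta$ contains $\lambda h$ with $P_0$-probability at least $1-\delta-1/2\ge1/4$. Integrating over $[-h,h]$ shows that its expected length under $P_0$ is at least $h/2$.

*Upper bounds.* It suffices to treat $k\ge1$, as noted in Section 3.2. Let $b\in[-1,1]$ and now write $h=\beta-b$. In $\mathcal M_k$ we have $\|x\|\le2\sqrt n$, $\|e_b\|\le5\sqrt n$ and $\|h\gamma W\|_F\le2\sqrt n$. Thus $S\le9\sqrt n$ in Lemma 2. For $h>0$ and $k\tau=18\sqrt n$, part (i) gives

$$
T_\tau(e_b)\ge\tfrac38h\sqrt{nN_k}-18\sqrt n+M,\qquad EM^2\le50n .
$$

If $h\sqrt{N_k}\ge144$, the right side is at least $h\sqrt{nN_k}/4+M$, so

$$
P(T_\tau(e_b)\le0)\le\frac{800}{h^2N_k}.
$$

For $h<0$, the same argument applied to $-e_b$ bounds $P(T_\tau(e_b)\ge0)$. By (4), $|\hat\beta-\beta|$ is at most the measure of the set of $b$ at which these events occur. Therefore

$$
E|\hat\beta-\beta|\le\frac{2(144+800/144)}{\sqrt{N_k}}\le\frac{300}{\sqrt{N_k}} .
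$$

Together with $|\hat\beta-\beta|\le2$, this proves (a).

In $\mathcal M_k$, Proposition 2 gives $P(b\in\widehat{\mathcal C})\le\min\{1,Ct^2/(h^2N_k)\}$ for $b\in[-1,1]$. Integration over $b$ and Proposition 1 prove (b).

Finally, any estimator can be projected onto $[-1,1]$ without increasing its error. Uniform consistency is then equivalent to vanishing worst-case risk, so (c) follows from (a). $\blacksquare$

### A.6 Proofs for the examples

**Proof of Proposition 4.** Take $\gamma=1$ and $v=0$, so that the error is $\eta'A'\varepsilon/\eta'A'W\eta$. Let $\mathcal I$ index the $k$ longest columns of $A$, and put $\mu=\max\{\|A_{\mathcal I}\|_F,\|A\|_{op}\}$. For the moment, draw all signs independently and uniformly.

A sum $Y$ of fixed vectors with such signs satisfies $E\|Y\|^4\le3(E\|Y\|^2)^2$. By the Paley–Zygmund inequality, $\|Y\|^2\ge E\|Y\|^2/4$ with probability at least $3/16$.

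If $\mu=\|A_{\mathcal I}\|_F$, let $\varepsilon$ have length $\sqrt n$ and the direction of $A_{\mathcal I}\eta_{\mathcal I}$, with $\varepsilon=0$ if that vector vanishes. The numerator then equals $\sqrt n\|A_{\mathcal I}\eta_{\mathcal I}\|$ plus a term that is symmetric given $\eta_{\mathcal I}$. Otherwise, let $\varepsilon$ be $\sqrt n$ times a leading left singular vector of $A$. In both cases

$$
P\big(|\eta'A'\varepsilon|\ge\mu\sqrt n/2\big)\ge3/32 .
$$

Outside $\mathcal I$ we have $\|a_j\|\le\mu/\sqrt k$. Bounding the mean and the standard deviation of the denominator gives

$$
E|\eta'A'W\eta|\le\sum_j\|a_j\|\|w_j\|+\sqrt2\|A'W\|_F\le\mu\Big(3\sqrt n+k^{-1/2}\sum_j\|w_j\|\Big).
$$

The absolute denominator exceeds 32 times this bound with probability at most $1/32$. The asserted error therefore occurs with probability at least $1/16$. This also holds conditionally on some value of $\eta_{\mathcal I}$, and fixing that value gives a model in $\mathcal M_k$. $\blacksquare$

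**Proof of Corollary 1.** The choice $p_j=k^2/J$ gives the upper bound on $N_k$. The bound on $N_0$ follows from $\|W\|_*^2\le\operatorname{rank}(W)\|W\|_F^2$. For the lower bound, the polar decomposition gives $Q_0$ with $\|Q_0\|_{op}\le1$ and $Q_0'W=(W'W)^{1/2}$. By Jensen's inequality,

$$
\|WD_p\|_*\ge\operatorname{tr}(Q_0'WD_p)=\|W\|_*\sum_j\frac{\omega_j}{\sqrt{1+p_j}}\ge\frac{\|W\|_*}{\sqrt{1+k^2\max_j\omega_j}}. \qquad\blacksquare
$$

### A.7 Multiple endogenous regressors

The qualified majority condition of Apfel (2019) becomes stricter as regressors are added. Assumption 1 can be kept unchanged.

Let $y=\sum_q\beta_qx_q+\varepsilon$ and $x_q=B_q\eta+v_q$, with the $v_q$ included in the conditioning as in Assumption 2. The matrices $B_q$ are unknown members of a known linear space $\mathcal W$ of dimension $L\ge1$. For example, $\mathcal W$ may be spanned by the exposure matrices of a current and a lagged instrument.

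**Proposition 5.** For $k\ge1$ there is a confidence set for the vector $\beta$ with coverage at least $1-\delta$ under Assumption 1. If $B=\sum_q(\beta_q-b_q)B_q\ne0$, the set contains the vector $b$ with probability at most

$$
C\big(L\log(2L)+\log(1/\delta)\big)\,\frac{E\|y-\sum_qb_qx_q\|^2+\|B\|_F^2}{\nu_k(B)^2}.
$$

Conversely, Proposition 3 shows that $\beta$ and $b$ cannot be reliably distinguished when $\nu_k(B)$ and $\|B\|_F$ are small relative to the permitted length of $\varepsilon$. The same quantity thus governs precision in each direction of the parameter space.

**Proof.** The function $\nu_k$ is continuous, absolutely homogeneous and positive away from zero. Its unit ball in $\mathcal W$ is therefore compact and spans $\mathcal W$. As in Auerbach's lemma, choose $E_1,\dots,E_L$ in this ball with the largest absolute determinant. By Cramer's rule, every $B\in\mathcal W$ has coordinates of absolute value at most $\nu_k(B)$ in this basis.

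Let $p^i$ attain $\nu_k(E_i)$, let $\bar p=L^{-1}\sum_ip^i$, and define the norm $\|B\|_\circ=\|BD_{\bar p}\|_*$. Shrinking columns cannot increase $\|\cdot\|_*$, and $1+\bar p_j\ge(1+p_j^i)/L$. Hence $\|E_i\|_\circ\le\sqrt L$ and

$$
\|B\|_\circ\le L^{3/2}\nu_k(B)\qquad(B\in\mathcal W). \tag{6}
$$

If $p\in\bar p+\mathcal P_k$, then $p\ge\bar p$ and $p/2\in\mathcal P_k$, so

$$
\nu_k(B)/\sqrt2\le\|BD_p\|_*\le\|B\|_\circ . \tag{7}
$$

Let $\chi=L^{-3/2}/12$. The unit sphere of $\|\cdot\|_\circ$ in $\mathcal W$ has a $\chi$-net $\mathcal G$ with $2\le|\mathcal G|\le(3/\chi)^L$. For each $G\in\mathcal G$, construct $A$ by Lemma 1 with this $\bar p$. With $e_b=y-\sum_qb_qx_q$, accept $b$ if $U(e_b)\le t\|A'e_b\|$ for all of these matrices, where $t^2=2\log(|\mathcal G|/\delta)$. Coverage follows from Appendix A.2 and a union bound.

For power, let $\lambda=\|B\|_\circ$ and choose $G\in\mathcal G$ with $\|B-\lambda G\|_\circ\le\lambda\chi$. By (6) and (7), its value $\nu=\|GD\|_*$ is at least $L^{-3/2}/\sqrt2\ge8\chi$. Let $\kappa_j$ be the absolute value of the $j$th diagonal entry of $Q'(B-\lambda G)D$. These numbers satisfy the hypothesis of Lemma 2, and

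$$
\sum_j\kappa_j\le\|Q'(B-\lambda G)D\|_*\le\lambda\chi\le\Lambda/8 .
$$

Moreover, $\nu_k(B)/\sqrt2\le\|BD\|_*\le\Lambda+\lambda\chi\le9\Lambda/8$, so $\Lambda\ge\nu_k(B)/2$. Lemma 2(ii) completes the proof. $\blacksquare$

### A.8 Restrictions on the errors

The researcher may know more about the errors than their mean square. Let $\mathcal O$ be a compact convex set of positive definite $n\times n$ matrices. Call a random vector *admissible* if its second-moment matrix, given $W$, is at most some member of $\mathcal O$. Suppose that $W\eta$ is admissible for every fixed sign vector $\eta$.

For example, if $|g_j|\le1$, one may take $\mathcal O=\{I+Z\Gamma Z':\Gamma\succeq0,\ \Gamma_{jj}\le1\}$. This allows idiosyncratic noise together with a bounded direct effect of every share.

**Proposition 6.** In the definition of $\mathcal M_k$, replace the length bounds by admissibility of $\varepsilon$ and $v$, and take probabilities conditional on $W$ only. Theorem 1(b) then holds with $N_k$ replaced by

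$$
N_k(\mathcal O)=\min_{\Omega\in\mathcal O,\ p\in\mathcal P_k}\sum_j\frac{w_j'\Omega^{-1}w_j}{1+p_j},
$$

and with $A$ proportional to $\Omega^{-1}WD_p^2$ at a minimizer.

**Proof.** For the upper bound it again suffices to take $k\ge1$. Put $\nu=\sqrt{N_k(\mathcal O)}$, $Q=\Omega^{-1}WD_p/\nu$, $A=QD_p$ and $m_j=a_j'w_j$. The derivative of the objective in $p_j$ is $-\nu m_jd_j^2$, so (5) follows as in Lemma 1. The derivative toward any $\Omega_1\in\mathcal O$ is nonnegative, which gives $\operatorname{tr}(Q'\Omega_1Q)\le1$.

It follows that $\|Q'W\|_F\le1$ and $E\|Q'e_b\|^2\le25$ for $|b|\le1$. Apply Lemma 2(ii) conditionally and average. This gives $P(b\in\widehat{\mathcal C})\le Ct^2/((\beta-b)^2\nu^2)$, and integration bounds the length. Coverage follows from Appendix A.2.

For the lower bound, averaging over $\eta$ gives $\Omega_0\in\mathcal O$ with $WW'\preceq\Omega_0$. Apply Lemma 3 to the matrix $(\Omega+\Omega_0)/4$ and to $B=hW$, where $h=\min\{1,1/\nu\}/24$. The errors are admissible, and $K\le2h\nu\le1/12$. The data laws are within $1/2$ of one another, so the argument of Appendix A.5 applies. $\blacksquare$

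### A.9 Discussion: Weak instruments and heterogeneous effects

The bound in Proposition 2 does not tend to zero as $b$ moves away from $\beta$. With a weak first stage, no valid method can exclude distant values.

**Corollary 2.** Suppose that $B=\gamma W$ satisfies the condition of Proposition 3. Consider any confidence set with coverage $1-\delta$ under Assumption 1, and any $\beta$ and $b$. There is a model with effect $\beta$, first-stage coefficient $\gamma$, $\|v\|\le\sigma\sqrt n$ and $\varepsilon=0$ in which the set contains $b$ with probability at least $1-\delta-\rho$.

**Proof.** Use the errors from Proposition 3 as $v$, and set $x=\lambda\gamma W\eta+v$ and $y=\beta x$. Under $P_0$, the data satisfy Assumption 1 with effect $b$ and error $(\beta-b)v$. The set thus contains $b$ with probability at least $1-\delta$ under $P_0$, and at least $1-\delta-\rho$ under $P_1$. The latter is a mixture of models of the stated kind. $\blacksquare$

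Now let effects differ across locations, with $y_l=\beta_lx_l+\varepsilon_l$ and $|\beta_l|\le1$. Keep the other conditions of $\mathcal M_k$. Although the weights $A$ may have negative entries, the unclipped estimator with $p=0$ estimates a convex average of the effects.

**Proposition 7.** Let $R=(WW')^{1/2}$, $A=R^+W$ and $\bar\beta=\sum_lR_{ll}\beta_l/\operatorname{tr}R$. If $(1+k)/N_0\to0$, then

$$
\frac{\eta'A'y}{\eta'A'x}-\bar\beta=O_p\Big(\sqrt{(1+k)/N_0}\Big).
$$

**Proof.** For $e=\zeta+B\eta$, the decomposition in Lemma 2 without clipping reads

$$
\eta'A'e=\operatorname{tr}(A'B)+M+\sum_{j\in\mathcal I}(\eta_jc_j-s_j).
$$

Here $EM^2\le2E\|e\|^2$, and the last sum is at most $\sqrt k(\|e\|+\|B\|_F)$ in absolute value.

For $e=y-\bar\beta x$ we have $B=\gamma\operatorname{diag}(\beta_l-\bar\beta)W$, and the trace vanishes because $WA'=R$. For $e=x$ the trace is $\gamma\sqrt{nN_0}$. In both cases the remaining terms are $O_p(\sqrt{(1+k)n})$. Taking the ratio proves the claim. $\blacksquare$
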